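\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\eop}{\hfill$\diamond$\medskip}

\begin{document}

\title{Stationary Solutions of SPDEs without the Monotone Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhang and Zhao constructed pathwise stationary solutions of semilinear SPDEs on $\R^d$ with nonlinear gradient noise, under a monotone condition which makes the equation contracting. We remove that condition. If the second order operator is uniformly elliptic, a stationary solution exists as soon as the solutions with polynomially growing initial values are bounded in probability. For degenerate operators a Lyapunov inequality suffices, and ultimate boundedness is equivalent to the existence of two extremal stationary solutions which enclose an attracting interval. The drift may have arbitrary growth. An example shows that one bounded solution, or an invariant measure, is not enough.
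\end{abstract}

\noindent\textbf{Keywords:} stochastic partial differential equations, stationary solution, weak solutions, comparison principle, random dynamical systems.

\noindent AMS subject classifications: 60H15, 37H10, 37L55.

\section{Introduction}

For an evolution equation driven by a noise $\omega$, the role of an equilibrium is played by a random state $V$ which the equation carries along with the shift $\theta_t$ of the noise:
\begin{equation}\label{stat}
v(t,V(\omega),\omega)=V(\theta_t\omega)\quad\text{for all }t\ge0\ \text{a.s.}
\end{equation}
Such a $V$ is called a pathwise stationary solution (Arnold \cite{ar}). If $V$ is a function of the past of a white noise, then its law is an invariant measure. The converse fails. Brownian motion on a circle has an invariant measure, but its position cannot be recovered from its past increments. So a priori bounds, which are the usual source of invariant measures (see e.g. \cite{msy}), do not in general give stationary solutions. Most constructions assume instead that any two solutions approach each other.

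We study the scalar equation
\begin{equation}\label{spde}
dv=[\LL v+f(x,v,\sigma^*\nabla v)]dt+g(x,v,\sigma^*\nabla v)dB_t,\qquad x\in\R^d,
\end{equation}
where $B$ is a two-sided cylindrical Brownian motion and
\[
\LL=\frac12\sum_{i,j}(\sigma\sigma^*)_{ij}(x)\partial_i\partial_j+\sum_ib_i(x)\partial_i .
\]
Zhang and Zhao \cite[Theorem 2.13]{zz1} obtained a stationary solution of (\ref{spde}) from an infinite horizon backward doubly stochastic differential equation (BDSDE). Their coefficients are Lipschitz, the squared Lipschitz constant of $g$ in the gradient is less than $\frac12$, and $f$ satisfies the monotone condition
\begin{equation}\label{mon}
(y-y')\big(f(x,y,z)-f(x,y',z)\big)\le-\mu|y-y'|^2,
\end{equation}
with $\mu>0$ large compared with the other constants. They later treated continuous drifts of linear growth \cite{zz2}, and drifts of polynomial growth when $\LL$ is uniformly elliptic and there are no gradient terms \cite{zz3}. These papers still rest on monotonicity, which gives the uniqueness for the BDSDE from which stationarity is deduced. Other constructions in regimes where the stationary solution is unique are given in \cite{cks}, \cite{ltz}, \cite{lv}. Non-dissipative equations with additive noise are treated by Feng and Zhao \cite{fz}.

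We show that for (\ref{spde}) a priori bounds alone give a stationary solution. Condition (\ref{mon}) is kept only with an arbitrary $\mu\in\R$, to make the initial value problem well posed. Our central result, Theorem \ref{main}, says the following. If some solution spends more than half of its time in an order interval, and the solutions starting from the two ends of the interval are bounded in probability, then a stationary solution exists. For uniformly elliptic $\LL$ the interval is provided by the equation. Hence \emph{if the solutions with polynomially growing initial values are bounded in probability, there is a pathwise stationary solution} (Theorem \ref{ell}). This needs no moments, no absorbing set and no uniformity in the initial value.

For arbitrary degenerate $\LL$ we prove existence under one Lyapunov inequality (Theorem \ref{lyap}). This contains the existence theorems for stationary solutions in \cite{zz1} and \cite{zz2}. It also replaces the constant $\frac12$ by $1$, drops all regularity of $f$ and $g$ in $x$, and covers Allen--Cahn drifts and some equations with no damping. Under ultimate boundedness there are a greatest and a least stationary solution, and they coincide exactly when the invariant measure is unique (Theorem \ref{ext}). On the other hand, one bounded solution does not suffice, even for the Laplacian on the line (Theorem \ref{cex}). We do not know whether the ellipticity in Theorem \ref{ell} can be dropped.

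We use the comparison principle in place of BDSDEs, so the closest work in method is the theory of order-preserving random dynamical systems. Arnold and Chueshov \cite{ac}, \cite{ch} obtained equilibria from sub- and super-equilibria, and extremal equilibria from random attractors. Our Lemma \ref{lat} is a form of their monotone iteration. Chueshov and Scheutzow \cite{cs} and Flandoli, Gess and Scheutzow \cite{fgs} obtained an attracting equilibrium when all solutions converge in law to one measure, which is concentrated on order intervals. From them we take the idea of following the mass of an interval along the evolution. The threshold $\frac12$ is suggested by the median argument for systems on the real line \cite{ar}. Unlike these works, we need no stochastic flow, no compactness and no mixing.

Section 2 proves the existence theorems from three finite horizon results, which are established in Sections 3 and 4. Section 5 treats extremal solutions, and Section 6 contains the counterexample.

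\section{Bounded solutions and stationary solutions of SPDEs}

Let $(\Omega,\FF,P)$ be the completed canonical space of a sequence $B=(\beta_j)_{j\ge1}$ of independent two-sided Brownian motions, and let $\theta_t\omega=\omega(t+\cdot)-\omega(t)$. The $\sigma$-field $\FF_t$ is generated by the null sets and the increments of $B$ up to time $t$. We regard $g=(g_j)$ as $\ell^2$-valued, so that $g\,dB=\sum_jg_jd\beta_j$.

Put $\jx=(1+|x|^2)^{1/2}$, $\rho=\jx^q$ with $q>d$, and $m(dx)=\rho^{-1}dx$. The state space is $H=H_q=L^2(m)$, with norm $\|\cdot\|$ and the a.e. order. We write $Du=\sigma^*\nabla u$ in the sense of distributions, and $(u,\varphi)=\int u\varphi\,dx$. The norm of $L^p(dx)$ is $|\cdot|_p$, and $c,C$ are generic positive constants. We assume:

\begin{description}
\item[(B.1).] $b:\R^d\to\R^d$ and $\sigma:\R^d\to\R^{d\times d'}$ are globally Lipschitz, and $\sigma\in C^2$.
\item[(B.2).] $f$ and $g$ are Borel, $f$ is continuous in $y$, and for some $\Lambda\ge0$ and $\alpha\in[0,1)$,
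\begin{align*}
(y-y')\big(f(x,y,z)-f(x,y',z)\big)&\le\Lambda|y-y'|^2,\\
|f(x,y,z)-f(x,y,z')|&\le\Lambda|z-z'|,\\
|g(x,y,z)-g(x,y',z')|^2&\le\Lambda|y-y'|^2+\alpha|z-z'|^2.
\end{align*}
\item[(B.3).] $|g(\cdot,0,0)|\in H$, and $f(\cdot,y,0)\in H$ for every $y\in\R$.
\end{description}

Let $\XX$ be the space of $\FF_0$-measurable $H$-valued random variables, modulo null sets. A family $\mathcal A$ of $H$-valued random variables is called \emph{bounded} if $\sup_{\xi\in\mathcal A}P(\|\xi\|>R)\to0$ as $R\to\infty$.

\begin{defi}
A solution of (\ref{spde}) with initial value $\xi\in\XX$ is a continuous adapted $H$-valued process $v$ such that a.s. $|Dv|\in L^2_{\rm loc}([0,\infty);H)$, $f(\cdot,v,Dv)\in L^1_{\rm loc}([0,\infty)\times\R^d)$ and, for $\varphi\in C_c^\infty(\R^d)$ and $t\ge0$,
\[
(v(t),\varphi)=(\xi,\varphi)+\int_0^t\big[(v,\LL^*\varphi)+(f(\cdot,v,Dv),\varphi)\big]ds+\int_0^t(g(\cdot,v,Dv),\varphi)dB_s .
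\]
It is bounded if the family $\{v(t)\}_{t\ge0}$ is bounded. A stationary solution is a $V\in\XX$ with a version such that $t\mapsto V(\theta_t\omega)$ is continuous for every $\omega$ and $(V\circ\theta_t)_{t\ge0}$ is a solution.
\end{defi}

Thus stationary solutions depend only on the past of the noise and are perfect in the sense of (\ref{stat}), like those of \cite{zz1}.

By a \emph{weight} we mean a positive $\varpi\in C^2(\R^d)$ with $\jx|\nabla\varpi|+\jx^2|\nabla^2\varpi|\le C\varpi$. Products and real powers of weights are weights, and $D\varpi/\varpi$ and $\LL\varpi/\varpi$ are bounded. Our Lyapunov condition is:

\begin{description}
\item[(B.4).] There are a weight $U\in L^1(m)$, a function $\kappa:\R^d\to[0,\infty)$ and $\vartheta<1$ such that for all $x,y,z$,
\[
2yf(x,y,z)+|g(x,y,z)|^2+\frac{\LL U(x)}{U(x)}y^2\le\vartheta|z|^2+\kappa(x)\big(U(x)-y^2\big).
\]
\end{description}

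The proofs of the next three results are deferred to Sections 3 and 4.

\begin{thm}\label{wp}
Under {\rm(B.1)--(B.3)}, for each $\xi\in\XX$ there is a unique solution $v=v(\cdot,\xi)$. Its conditional law given $\FF_0$ is the law of $v(\cdot,h)$, $h\in H$, evaluated at $h=\xi$. For $\xi,\eta\in\XX$ and $1<p\le2$,
\begin{align}
E\Big[\sup_{s\le t}\|v(s)\|^2+\int_0^t\big(\|Dv\|^2+\|vf(\cdot,v,Dv)\|_{L^1(m)}\big)ds\,\Big|\,\FF_0\Big]&\le C_t(1+\|\xi\|^2),\label{energy}\\
E\big[\|(v(t,\xi)-v(t,\eta))^+\|^p_{L^p(m)}\,\big|\,\FF_0\big]&\le e^{C_pt}\|(\xi-\eta)^+\|^p_{L^p(m)}.\label{comp}
\end{align}
\end{thm}

\begin{prop}\label{mom}
Under {\rm(B.1)--(B.4)}, if $E[\xi^2]\le U$ a.e. on $\R^d$, then $E[v(t,\xi)^2]\le U$ a.e. for every $t\ge0$.
\end{prop}

\begin{prop}\label{sup}
Assume {\rm(B.1)--(B.3)}, $\sigma\sigma^*\ge\nu I$ with $\nu>0$, and $|f(\cdot,0,0)|+|g(\cdot,0,0)|\le C\rho^{1/2}$. Then $E|\rho^{-1/2}v(1,h)|_\infty\le C(1+\|h\|)$ for all $h\in H$.
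\end{prop}

Define the pull-back maps $S_t:\XX\to\XX$ by $S_t\xi=v(t,\xi)\circ\theta_{-t}$. The process $v(s+\cdot,\xi)\circ\theta_{-s}$ is a solution with initial value $S_s\xi$, so $S_{t+s}=S_tS_s$ by uniqueness. A solution is bounded if and only if its orbit $\{S_t\xi\}_{t\ge0}$ is bounded. Estimate (\ref{comp}) has two consequences.

\begin{description}
\item[(S.1).] $S_t\xi\le S_t\eta$ a.s. on the event $\{\xi\circ\theta_{-t}\le\eta\circ\theta_{-t}\}$. The same holds with $=$ in place of $\le$.
\item[(S.2).] Let $1<p\le2$. If $\|(\xi_n-\eta_n)^+\|_{L^p(m)}\to0$ in probability, then $\|(S_t\xi_n-S_t\eta_n)^+\|_{L^p(m)}\to0$ in probability. In particular $S_t$ is continuous in probability.
\end{description}

\begin{lem}\label{perf}
$V\in\XX$ is a stationary solution if and only if $S_tV=V$ for every $t\ge0$.
\end{lem}
{\em Proof}. Necessity is clear. Conversely, take a Borel version of $V$. For each $n$, the process $v(n+\cdot,V)\circ\theta_{-n}$ is a continuous modification of $(V\circ\theta_t)_{t\ge-n}$. Let $\Omega_0$ be the set of $\omega$ for which $t\mapsto V(\theta_t\omega)$ agrees a.e. on $\R$ with a continuous function. This set is shift invariant, and it has full measure by Fubini's theorem. On $\Omega_0$ redefine $V(\omega)$ as the value of that continuous function at $0$, and put $V=0$ elsewhere. This is the required version. \eop

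We shall use the bounded, strictly increasing functional $J(\xi)=E\int\arctan\xi\,dm$ on $\XX$.

\begin{lem}\label{lat}
Let $\II\subset\XX$ be directed upwards. Suppose that $\{\zeta^+:\zeta\in\II\}$ is bounded, that each $S_t\zeta$ with $\zeta\in\II$ lies below an element of $\II$, and that some $\eta\in\II$ has a bounded orbit. Then an increasing sequence in $\II$ converges a.s. in $H$ to an upper bound $W$ of $\II$, and $S_nW$ converges a.s. in $H$ to a stationary solution.
\end{lem}
{\em Proof}. Choose an increasing sequence $\zeta_n\in\II$ with $J(\zeta_n)\to\sup_\II J$, and let $W$ be its pointwise limit. The norms $\|\zeta_n^+\|$ increase and are bounded in probability, so they are a.s. bounded. Hence $W\in\XX$ and $\zeta_n\to W$ in $H$ a.s. For $\zeta\in\II$ we have $J(\zeta\vee W)=\lim J(\zeta\vee\zeta_n)\le J(W)$, so $\zeta\le W$.

It follows that $S_tW=\lim S_t\zeta_n\le W$, and therefore $S_tW$ decreases in $t$. Since $S_nW\ge S_n\eta$, the increasing norms $\|(S_nW)^-\|$ are also a.s. bounded. So $S_nW$ converges a.s. in $H$ to some $V\in\XX$. Letting $n\to\infty$ in $S_{n+\lceil t\rceil}W\le S_tS_nW\le S_nW$ gives $S_tV=V$. \eop

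We come to the main theorem.

\begin{thm}\label{main}
Under {\rm(B.1)--(B.3)}, Eq.(\ref{spde}) has a stationary solution if and only if there are $\xi_-,\xi_0,\xi_+\in\XX$ such that the solutions starting from $\xi_-$ and $\xi_+$ are bounded and
\begin{equation}\label{half}
\limsup_{T\to\infty}\frac1T\int_0^TP\big(\xi_-\circ\theta_t\le v(t,\xi_0)\le\xi_+\circ\theta_t\big)dt>\frac12 .
\end{equation}
\end{thm}
{\em Proof}. Necessity is trivial: take $\xi_\pm=\xi_0=V$. We prove sufficiency.

Step 1. Let $I_r$ be the indicator of the event $\{\xi_-\le S_r\xi_0\le\xi_+\}\in\FF_0$. With Borel versions, it is jointly measurable in $(r,\omega)$. By (\ref{half}) there are $T_n\to\infty$ such that $T_n^{-1}\int_0^{T_n}I_rdr$ converges weakly in $L^2(\Omega,\FF_0,P)$ to some $\Pi$ with $E\Pi>\frac12$. We claim that for all $s,t\ge0$,
\begin{equation}\label{cross}
S_t\xi_-\le S_s\xi_+\quad\text{a.s. on }\{\Pi\circ\theta_{-s}>\tfrac12\}\cap\{\Pi\circ\theta_{-t}>\tfrac12\}.
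\end{equation}
Let $r\ge s\vee t$. By (S.1), $S_r\xi_0\le S_s\xi_+$ on $\{I_{r-s}\circ\theta_{-s}=1\}$, and $S_t\xi_-\le S_r\xi_0$ on $\{I_{r-t}\circ\theta_{-t}=1\}$. So, if $A$ is the event on which $S_t\xi_-\le S_s\xi_+$ fails,
\[
1_A\,(I_{r-s}\circ\theta_{-s}+I_{r-t}\circ\theta_{-t})\le1\quad\text{a.s.}
\]
Integrate over $r\in[s\vee t,T_n]$, divide by $T_n$ and take the weak limit. A fixed shift in $r$ does not affect the limit, so $1_A(\Pi\circ\theta_{-s}+\Pi\circ\theta_{-t})\le1$. This proves (\ref{cross}).

Step 2. Since $P(\Pi>\frac12)>0$ and $\theta_{-1}$ is ergodic,
\[
\tau=\min\{j\in\{0,1,2,\dots\}:\Pi\circ\theta_{-j}>\tfrac12\}
\]
is a.s. finite. It is $\FF_0$-measurable, so we can define $\eta_\pm\in\XX$ by $\eta_\pm=S_j\xi_\pm$ on $\{\tau=j\}$. By (S.1),
\begin{equation}\label{paste}
S_t\eta_\pm=S_{t+j}\xi_\pm\quad\text{on }\{\tau\circ\theta_{-t}=j\}.
\end{equation}
Hence $P(\|S_t\eta_\pm\|>R)\le P(\tau>n)+\sum_{j\le n}P(\|S_{t+j}\xi_\pm\|>R)$ for every $n$, and the orbits of $\eta_\pm$ are bounded. On the event in (\ref{paste}) we have $\Pi\circ\theta_{-t-j}>\frac12$, and on $\{\tau=i\}$ we have $\Pi\circ\theta_{-i}>\frac12$. So (\ref{cross}) gives
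\[
\eta_-\le S_t\eta_+\quad\text{a.s., for every }t\ge0 .
\]

Step 3. Let $\II=\{\zeta\in\XX:\zeta\le S_t\eta_+\text{ for all sufficiently large }t\}$, where the order is that of $\XX$. This set contains $\eta_-$, and it is closed under finite maxima and under every $S_s$. For $\zeta\in\II$ we have $P(\|\zeta^+\|>R)\le\sup_tP(\|S_t\eta_+\|>R)$. Lemma \ref{lat} now gives a stationary solution. \eop

In the next theorem (B.3) holds for all $q>d+2l$. The spaces $H_q$ increase with $q$, and by uniqueness a solution does not depend on the choice of $q$.

\begin{thm}\label{ell}
Assume {\rm(B.1), (B.2)}, $\sigma\sigma^*\ge\nu I$ with $\nu>0$, and $|f(x,y,0)|+|g(x,0,0)|\le C_y\jx^l$ for some $l\ge0$. Suppose that each solution with a deterministic initial value of polynomial growth is bounded in $H_q$ for some $q$, which may depend on the solution. Then Eq.(\ref{spde}) has a stationary solution in $H_q$ for some $q$.
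\end{thm}
{\em Proof}. Take $q_0>d+2l$ such that $v(\cdot,0)$ is bounded in $H_{q_0}$. By Proposition \ref{sup} and the Markov property, the variables $|\jx^{-q_0/2}v(t,0)|_\infty$, $t\ge1$, are bounded in probability. So for some $n$ the function $h=n\jx^{q_0/2}$ satisfies $P(-h\le v(t,0)\le h)\ge\frac34$ for all $t\ge1$. Choose $q\ge q_0$ such that $v(\cdot,\pm h)$ are bounded in $H_q$, and apply Theorem \ref{main} with $\xi_0=0$ and $\xi_\pm=\pm h$. \eop

If the coefficients are periodic in $x$, so is $v(t,0)$, and $h$ may be taken constant. In that case it is enough that the solutions starting from constants are bounded.

\begin{thm}\label{lyap}
Under {\rm(B.1)--(B.4)}, Eq.(\ref{spde}) has a stationary solution $V$ with $E[V^2]\le U$ a.e.
\end{thm}
{\em Proof}. Put $\Psi_t\xi=(S_t\xi)^+$. For a finite set $A=\{0=t_0<t_1<\dots<t_n\}$ let
\[
\zeta_A=\Psi_{t_1-t_0}\Psi_{t_2-t_1}\cdots\Psi_{t_n-t_{n-1}}0,\qquad\zeta_{\{0\}}=0 .
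\]
The maps $\Psi_t$ preserve order, $\Psi_s\Psi_t\ge\Psi_{s+t}$ and $\Psi_t0\ge0$. Hence $\zeta_A$ increases with $A$, and $\II=\{\zeta_A\}$ is directed upwards. Also $S_t\zeta_A\le\zeta_{\{0\}\cup(A+t)}$. By Proposition \ref{mom}, $E[\zeta_A^2]\le U$ and $E[(S_t0)^2]\le U$. Since $U\in L^1(m)$, Lemma \ref{lat} applies with $\eta=0$. The bound passes to $W$, $S_nW$ and $V$ by Fatou's lemma and Proposition \ref{mom}. \eop

\begin{rmk}\rm
(i) Theorem \ref{lyap} contains the existence assertion of \cite[Theorem 2.13]{zz1}. Here we use the constants $\mu,K,L,C,C_j,\alpha_j$ and $p>2$ of that paper, in which $|x|^p$ is $m$-integrable. Its conditions (A.1)$'$ and (A.4)$'$ become pointwise when tested on constant functions. They give (B.2), (B.3) and, for every $\varepsilon>0$,
\[
2yf+|g|^2\le\Big(\frac12+\sum_j\alpha_j+\varepsilon\Big)|z|^2-\Big(2\mu-2C-\sum_jC_j-\varepsilon\Big)y^2+C_\varepsilon\jx^2,
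\]
where $\sum_j\alpha_j<\frac12$ and $2\mu-2C-\sum_jC_j>2K$. Condition (A.3)$'$ gives (B.1) and $K>2L+L^2$. So $U=N(A+|x|^2)$ satisfies $\LL U\le KU$ for large $A$, and (B.4) holds with $\kappa=K$ for large $N$. The same computation applies to \cite{zz2}. It uses (\ref{mon}) only for $y'=0$.

(ii) Let $f=\lambda y-y^3+f_1(x,z)$ with any $\lambda\in\R$ and $f_1$ uniformly Lipschitz in $z$. Let $g$ satisfy (B.2), and let $f_1(\cdot,0)$ and $g(\cdot,0,0)$ be bounded. Then (B.4) holds with $\kappa=1$ and a large constant $U$, whatever $b$ and $\sigma$ are.

(iii) Damping is not necessary. Let $\LL=\frac12\Delta$, $0<a<d-2$, $yf\le0$ and
$|g|^2\le\vartheta|z|^2+\lambda\jx^{-2}y^2+C\jx^{-2-a}$, where $\vartheta<1$ and $\lambda<\lambda_a=\frac12a(d-2-a)$. The function $U=N\jx^{-a}$ satisfies $\LL U\le-\lambda_a\jx^{-2}U$. So (B.4) holds with $\kappa=(\lambda_a-\lambda)\jx^{-2}$ and $N$ large.
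\end{rmk}

\section{Weak solutions on a finite horizon}

Finite horizon existence and comparison results were proved through BDSDEs, under other hypotheses, in \cite{mpp}, \cite{sgl}, \cite{zz1}, \cite{zz2}. We give a direct proof of Theorem \ref{wp}, by the commutator method of \cite{dl}, \cite{ll}. Let $u^\varepsilon=u*j_\varepsilon$, where $j_\varepsilon$ is a standard mollifier supported in $\{|x|\le\varepsilon\}$.

\begin{lem}\label{commut}
Let $r\in\{1,2\}$ and $u,Du\in L^r_{\rm loc}$. Then $Du^\varepsilon\to Du$ and $\LL u^\varepsilon-(\LL u)^\varepsilon\to0$ in $L^r_{\rm loc}$. The $L^r$ norms of both expressions on a ball are bounded, uniformly in $\varepsilon\le1$, by a constant times those of $u$ and $Du$ on a larger ball.
\end{lem}
{\em Proof}. For a Lipschitz vector field $e$, the commutator $e\cdot\nabla u^\varepsilon-(e\cdot\nabla u)^\varepsilon$ tends to $0$ in $L^r_{\rm loc}$, and is bounded in this way by the norm of $u$ (Friedrichs' lemma, see \cite[Lemma II.1]{dl}). This settles $Du^\varepsilon$ and the first order part of $\LL$.

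Let $s$ be a column of $\sigma$ and put $\bar s=s(x)-s(y)$. Summing over repeated indices, an integration by parts gives
\[
\big(s_is_k\partial_i\partial_ku^\varepsilon-(s_is_k\partial_i\partial_ku)^\varepsilon\big)(x)=\int\big(K_0\,u(y)+K_1\,(s\cdot\nabla u)(y)\big)dy,
\]
where, with $j_\varepsilon$ evaluated at $x-y$ and $s$ at $y$,
\begin{align*}
K_0&=\bar s_i\bar s_k\partial_i\partial_kj_\varepsilon+2(\dv s)\,\bar s\cdot\nabla j_\varepsilon+\big(2\dv(s\dv s)-\partial_i\partial_k(s_is_k)\big)j_\varepsilon,\\
K_1&=2\bar s\cdot\nabla j_\varepsilon+2(\dv s)j_\varepsilon .
\end{align*}
Locally $|K_0|+|K_1|\le C\varepsilon^{-d}1_{\{|x-y|\le\varepsilon\}}$, which gives the bound. The convergence is clear for smooth $u$. It follows in general because, by the first assertion, $(u,Du)$ can be approximated in $L^r_{\rm loc}$ using smooth functions. \eop

Let $\sigma_k$ be the columns of $\sigma$ and put $\delta_k=\dv\sigma_k$. The vector $\delta$ is bounded. In $\LL^*\varphi$, second derivatives of $\sigma$ occur only in the term $\varphi\sum_k\sigma_k\cdot\nabla\delta_k$. Hence
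\begin{equation}\label{adj}
\LL^*\varphi=\sum_k\dv(\sigma_k\delta_k\varphi)+\Gamma\varphi,\qquad|\Gamma\varphi|\le C\big(|\varphi|+\jx|\nabla\varphi|+\jx^2|\nabla^2\varphi|\big),
\end{equation}
where $C$ depends on $b,\sigma$ only through their Lipschitz constants and their values at $0$.

\begin{lem}\label{ito}
Let $\varpi$ be a weight and $\gamma=\Gamma\varpi/\varpi$. Let $\Phi\in C^2(\R)$ be convex, with $\Phi(0)=\Phi'(0)=0$ and $\Phi''$ bounded. Suppose that progressively measurable fields $u,F,G$ satisfy
\begin{equation}\label{lin}
du=(\LL u+F)dt+GdB_t,\qquad u(0)=u_0,
\end{equation}
in the weak integral form for a.e. $(t,\omega)\in[0,T]\times\Omega$.

{\rm(i)} Suppose that a.s. $u_0\in L^2(\varpi dx)$, $u,Du,G\in L^2(\varpi dxdt)$, $F\in L^1_{\rm loc}([0,T]\times\R^d)$ and $(uF)^+\in L^1(\varpi dxdt)$. Then $u$ has a version which is continuous in $L^2(\varpi dx)$, and
\begin{equation}\label{itof}
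\int\Phi(u(t))\varpi dx=\int\Phi(u_0)\varpi dx+\int_0^t\!\!\int Q_\Phi\,\varpi dxds+\int_0^t\!\!\int\Phi'(u)G\,\varpi dx\,dB_s,
\end{equation}
where $Q_\Phi$ is integrable and is given by
\[
Q_\Phi=\gamma\Phi(u)+\Phi'(u)(F-\delta\cdot Du)+\tfrac12\Phi''(u)\big(|G|^2-|Du|^2\big).
\]
The formula also holds with $\varpi$ and $\gamma\varpi$ replaced by $\varphi$ and $\Gamma\varphi$, where $0\le\varphi\in C_c^2$.

{\rm(ii)} Suppose instead that $G=0$, $u\in C([0,T];L^1(\varpi dx))$, $Du,F\in L^1(\varpi dxdt)$ and $\Phi'$ is bounded. Then (\ref{itof}) holds with $\le$.
\end{lem}
{\em Proof}. (i) The right side of the equation defines a version of $u$ which is continuous as a distribution. Suppose first that $\Phi'$ is bounded. Apply It\^o's formula to $\Phi(u^\varepsilon(t,x))$ and integrate against $\varphi$. By Lemma \ref{commut} we may replace $(\LL u)^\varepsilon$ by $\LL u^\varepsilon$ with a vanishing error. Then use (\ref{adj}) and
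\[
\Phi'(u^\varepsilon)\LL u^\varepsilon=\LL\Phi(u^\varepsilon)-\tfrac12\Phi''(u^\varepsilon)|Du^\varepsilon|^2 .
\]
As $\varepsilon\to0$ the time integrals converge uniformly in $t$, in probability. This gives the formula with $\varphi$ at every $t$ for which $u(t)\in L^2_{\rm loc}$.

Let $\chi$ be smooth and nonincreasing on $[0,\infty)$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\varphi_R=\varpi\chi(|x|/R)$, so that $|\Gamma\varphi_R|\le C\varpi$ for $R\ge1$. Define $\Phi_M$ by $\Phi_M''=\Phi''\chi(|\cdot|/M)$ and $\Phi_M(0)=\Phi_M'(0)=0$. Then $\Phi_M'(y)/y$ is nonnegative, uniformly bounded and increasing in $M$.

Take first $\Phi(y)=y^2$. Localize so that the norm of $u_0$ and the weighted integrals in the hypothesis are bounded. Since $|\Phi_M'|^2\le4\Phi_M$, the Burkholder--Davis--Gundy inequality bounds $E\operatorname{ess\,sup}_t\int\Phi_M(u)\varphi_Rdx$ uniformly in $M$ and $R$. So $u$ is a.s. essentially bounded in $L^2(\varpi dx)$. It is therefore weakly continuous in that space, and the formula above holds for all $t$.

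For general $\Phi$ let $M\to\infty$ and then $R\to\infty$. Monotone convergence applies to the positive and negative parts of $\Phi_M'(u)F\varphi_R$, and dominated convergence to the other terms. The positive part has a finite integral by assumption, so the formula shows that the negative part does too. We obtain (\ref{itof}). For $\Phi(y)=y^2$ it shows that the norm of $u$ is continuous, so $u$ is strongly continuous.

(ii) Repeat the first paragraph with $r=1$, using Fatou's lemma for $\Phi''(u^\varepsilon)|Du^\varepsilon|^2$. Then take $\varphi=\varphi_R$ and let $R\to\infty$. \eop

We shall often meet the following situation: for some function $k\ge0$ and some $\alpha'<1$,
\begin{equation}\label{struct}
F\sgn u\le C(k+|u|+|Du|),\qquad|G|^2\le\alpha'|Du|^2+C(k^2+u^2).
\end{equation}
Wherever also $|\Phi'(u)|\le C|u|\Phi''(u)$, Young's inequality gives
\begin{equation}\label{basic}
Q_\Phi\le C\Phi(u)+C\Phi''(u)(k^2+u^2)-c\,\Phi''(u)|Du|^2 .
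\end{equation}

\noindent{\em Proof of Theorem \ref{wp}}. We use Lemma \ref{ito} with $\varpi=\rho^{-1}$.

\underline{Estimates and uniqueness}. A solution satisfies (\ref{struct}) with $k=|f(\cdot,0,0)|+|g(\cdot,0,0)|$. Take $\Phi(y)=y^2$ and keep the term $-2(vf)^-$ in (\ref{basic}). The Gronwall and Burkholder--Davis--Gundy inequalities then give (\ref{energy}).

The difference $u$ of two solutions satisfies (\ref{struct}) with $k=0$. Take $\Phi''(y)=y^+(\varepsilon+|y|)^{p-3}$. For $0<s<1$ we have $s\Phi''(y)\le\Phi''(sy)\le s^{p-2}\Phi''(y)$. Hence $|\Phi'|\le|y|\Phi''/(p-1)$ and $y^2\Phi''\le6\Phi$. By (\ref{basic}), $e^{-C_pt}\int\Phi(u)dm$ is a nonnegative local supermartingale, with $C_p$ independent of $\varepsilon$. As $\varepsilon\downarrow0$, $\Phi$ increases to $(y^+)^p/(p(p-1))$. This proves (\ref{comp}), and hence uniqueness.

\underline{Existence}. By pasting on $\FF_0$-measurable sets, we may assume that $E\|\xi\|^2<\infty$. We work on a fixed interval $[0,T]$.

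Step 1: the linear equation (\ref{lin}), with $u_0=\xi$ and $F,G\in L^2(P\otimes dt\otimes m)$. Replace $\sigma$ by $(\sigma,\varepsilon\jx I)$. The new operator $\LL_\varepsilon=\LL+\frac12\varepsilon^2\jx^2\Delta$ is bounded from $\mathbb V=\{u\in H:\jx|\nabla u|\in H\}$ to $\mathbb V^*$, and satisfies $\langle\LL_\varepsilon u,u\rangle\le-c_\varepsilon\|u\|_{\mathbb V}^2+C_\varepsilon\|u\|^2$. For an operator with these two properties, the linear equation has a solution in $L^2(\Omega\times[0,T];\mathbb V)$ (Krylov and Rozovskii \cite{kr}). For $a\in(0,1)$ and $\lambda>0$, Lemma \ref{ito} gives
\begin{equation}\label{linest}
E\int_0^Te^{-\lambda t}\big[(\lambda-C_a)\|u\|^2+(1-a)\|Du\|^2\big]dt\le E\|\xi\|^2+E\int_0^Te^{-\lambda t}\big[a\|F\|^2+\|G\|^2\big]dt,
\end{equation}
with $C_a$ independent of $\varepsilon\le1$. A weak limit as $\varepsilon\to0$ solves (\ref{lin}). By Lemma \ref{ito} this solution is continuous, satisfies (\ref{linest}) and is unique.

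Step 2: $f$ Lipschitz in $y$. Map $w$ to the solution of (\ref{lin}) with $F=f(\cdot,w,Dw)$ and $G=g(\cdot,w,Dw)$. For the difference $\bar w$ of two inputs, the last bracket in (\ref{linest}) is at most $C\|\bar w\|^2+(\alpha+Ca)\|D\bar w\|^2$. Choose $a$ with $\alpha+Ca<1-a$, and then $\lambda$ large. The map is a contraction for the norm defined by the left side of (\ref{linest}), and its fixed point is a solution.

Step 3: general $f$. The function $A=f-\Lambda y$ is continuous and nonincreasing in $y$. Its Yosida approximation is defined by $A_n(x,y,z)=A(x,y+A_n(x,y,z)/n,z)$. It is Lipschitz and nonincreasing in $y$, it is $\Lambda$-Lipschitz in $z$, and $|A_n|\le|A|$. Let $v_n$ be the solution with drift $\Lambda y+A_n$, and put $a_n=A_n(\cdot,v_n,Dv_n)$. We use the measure $P\otimes dt\otimes m$. By (\ref{energy}), $v_n$ and $Dv_n$ are bounded in $L^2$, and $v_na_n$ is bounded in $L^1$. For every $r>0$,
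\[
|a_n|\le|A(\cdot,r,0)|+|A(\cdot,-r,0)|+\Lambda|Dv_n|+|v_na_n|/r,
\]
so $(a_n)$ is uniformly integrable.

Put $u=v_n-v_l$ and $e=|a_n|/n+|a_l|/l$. Where $|u|>e$, the difference $(v_n+a_n/n)-(v_l+a_l/l)$ has the sign of $u$, so $(a_n-a_l)\sgn u\le\Lambda|Du|$. Take $\Phi''(y)=\langle y\rangle^{-1/2}\chi(|y|/M)$ with $M\ge1$. Then $\Phi'$ is bounded. For $|y|\le M$ we have $|\Phi'|\le2|y|\Phi''$ and $y^2\Phi''\le2\Phi$. For $|y|>M$ we have $|\Phi'|\le CM^{-1/2}|y|$ and $\Phi''\le M^{-1/2}$. Thus
\[
Q_\Phi\le C\Phi(u)-c\,\Phi''(u)|Du|^2+CM^{-1/2}(u^2+|Du|^2)+C_M(e\wedge1)|a_n-a_l| .
\]
By uniform integrability the last term tends to $0$ in $L^1$ as $n,l\to\infty$. Gronwall's inequality gives
\[
\limsup_{n,l\to\infty}E\int_0^T\!\!\int\big(\Phi(u)+\Phi''(u)|Du|^2\big)dmdt\le CM^{-1/2}.
\]
The left side increases with $M$, so it is zero. Hence $v_n$ and $Dv_n$ converge in measure, and weakly in $L^2$, to some $v$ and $Dv$. Then $a_n\to A(\cdot,v,Dv)$ in measure and so in $L^1$, while $g(\cdot,v_n,Dv_n)\to g(\cdot,v,Dv)$ weakly in $L^2$. So $v$ satisfies the equation for a.e. $(t,\omega)$. By (B.2), $(vf(\cdot,v,Dv))^+$ is integrable, and Lemma \ref{ito} gives a continuous version.

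For $h\in H$ the construction can be made in the filtration of the increments after time $0$, so $v(\cdot,h)$ is independent of $\FF_0$. The assertion on the conditional law follows for simple $\xi$ by pasting, and for general $\xi$ by (\ref{comp}). \eop

\section{Pointwise estimates of the solutions}

{\em Proof of Proposition \ref{mom}}. Put $w=E[v^2]$, $\psi=w/U$ and $e=E|Dv|^2/U$. These are functions of $(t,x)$. By (\ref{energy}) and Lemma \ref{ito}(i) with test functions $\varphi$,
\[
\partial_tw=\LL w+E\big[2vf+|g|^2-|Dv|^2\big],\qquad Dw=2E[vDv].
\]
Since $\LL w=U\LL\psi+DU\cdot D\psi+\psi\LL U$, we have $\partial_t\psi=\LL\psi+F$, where by (B.4)
\[
F\le C|D\psi|+\kappa(1-\psi)-(1-\vartheta)e,\qquad|D\psi|\le2\sqrt{\psi e}+C\psi .
\]
By (\ref{energy}), the hypotheses of Lemma \ref{ito}(ii) hold for $\psi$ with $\varpi=U\rho^{-1}$. Choose $\Phi$ with bounded derivative such that $\Phi=0$ on $(-\infty,1]$ and $\Phi(y)=(y-1)^3$ on $[1,2]$. Since $\Phi'(\psi)\kappa(1-\psi)\le0$,
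\[
Q_\Phi\le C\Phi(\psi)+\Phi'(\psi)\big(C|D\psi|-(1-\vartheta)e\big)-\tfrac12\Phi''(\psi)|D\psi|^2 .
\]
Where $\psi\le2$ we use $(\Phi')^2=\frac32\Phi\Phi''$. Where $\psi>2$ we use $C|D\psi|-(1-\vartheta)e\le C'\psi\le2C'\Phi(\psi)$. In both cases $Q_\Phi\le C\Phi(\psi)$. As $\Phi(\psi(0))=0$, Gronwall's inequality gives $\Phi(\psi(t))=0$, that is, $\psi(t)\le1$. \eop

The next proof is a Moser iteration. For earlier estimates of this type for SPDEs see \cite{dg}, \cite{dms}.

\medskip\noindent{\em Proof of Proposition \ref{sup}}. Since $\rho^{1/2}$ is a weight, $u=\rho^{-1/2}v$ solves an equation (\ref{lin}) which satisfies (\ref{struct}) with $k=\rho^{-1/2}(|f(\cdot,0,0)|+|g(\cdot,0,0)|)$. Let $K=1+|k|_2+|k|_\infty$, so that $|k|_p\le K$ for $p\ge2$. Put $Y_p=(|u|_p^p+K^p)^{1/p}$. The constants below do not depend on $p\ge2$.

Use Lemma \ref{ito}(i) with $\varpi=1$ and $\Phi''(y)=p(p-1)(|y|\wedge M)^{p-2}$. We have $|\Phi'|\le|y|\Phi''$ and $\Phi\ge y^2(|y|\wedge M)^{p-2}$. Hence $y^2\Phi''\le p^2\Phi$ and $k^2\Phi''\le p^2(\Phi+k^p)$. So (\ref{basic}) gives
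\[
Q_\Phi\le Cp^2(\Phi(u)+k^p)-c\,\Phi''(u)|\nabla u|^2 .
\]
Apply It\^o's formula to $(\int\Phi(u)dx+K^p)^{1/p}$ and drop the second order term, which is nonpositive. Take expectations after localization and let $M\to\infty$. If $s\le t$ and $EY_p(s)<\infty$, we obtain
\begin{equation}\label{moser}
EY_p(t)+\frac cpE\int_s^tY_p^{1-p}\big|\nabla|u|^{p/2}\big|_2^2dr\le e^{Cp(t-s)}EY_p(s).
\end{equation}

Let $\lambda=1+1/d$. Sobolev's inequality gives $Y_{\lambda p}^p\le C(|\nabla|u|^{p/2}|_2^2+Y_p^p)$. For $0<\Delta=t-s\le1$, H\"older's inequality and (\ref{moser}) yield
\begin{align*}
\frac1\Delta E\int_s^tY_{\lambda p}dr&\le\Big(\frac1\Delta E\int_s^tY_pdr\Big)^{1-1/p}\Big(\frac1\Delta E\int_s^tY_p^{1-p}Y_{\lambda p}^pdr\Big)^{1/p}\\
&\le(Cp/\Delta)^{1/p}e^{Cp\Delta}EY_p(s).
\end{align*}
By (\ref{moser}) with exponent $\lambda p$, the same bound holds for $EY_{\lambda p}(t)$ with a larger $C$.

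Iterate with $p_n=2\lambda^n$, $t_n=1-\lambda^{-2n}$ and $\Delta_n=t_{n+1}-t_n$. The series $\sum p_n\Delta_n$ and $\sum p_n^{-1}\log(Cp_n/\Delta_n)$ converge, so $EY_{p_n}(t_n)\le CY_2(0)$. Since $p_n(1-t_n)$ is bounded, (\ref{moser}) gives $EY_{p_n}(1)\le CY_2(0)\le C(1+\|h\|)$. Finally $|u(1)|_\infty\le\liminf_nY_{p_n}(1)$, and Fatou's lemma completes the proof. \eop

\section{Ultimate boundedness and the extremal stationary solutions}

We call Eq.(\ref{spde}) \emph{ultimately bounded} if there is a function $\epsilon(R)$, tending to $0$ as $R\to\infty$, such that
\[
\limsup_{t\to\infty}\sup_{\|h\|\le r}P(\|v(t,h)\|>R)\le\epsilon(R)\quad\text{for all }r,R>0 .
\]
For example, suppose that for every $\lambda$ there is $k_\lambda\in L^1(m)$ with $yf(x,y,0)\le-\lambda y^2+k_\lambda(x)$, as for the Allen--Cahn drift. Then (\ref{itof}) gives $E\|v(t,h)\|^2\le e^{-t}\|h\|^2+C$, so the equation is ultimately bounded. As $\LL$ may be degenerate, orbits need not be tight in $H$. Maximizing $J$ will replace compactness.

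\begin{thm}\label{ext}
Under {\rm(B.1)--(B.3)}, Eq.(\ref{spde}) is ultimately bounded if and only if it has stationary solutions $V_-\le V_+$ such that, as $t\to\infty$,
\begin{equation}\label{attr}
\|(v(t,\xi)-V_+\circ\theta_t)^+\|+\|(V_-\circ\theta_t-v(t,\xi))^+\|\to0
\end{equation}
in probability, uniformly for $\xi$ in any bounded subset of $\XX$. In that case every stationary solution lies between $V_-$ and $V_+$. Moreover, $V_-=V_+$ if and only if the equation has only one invariant probability measure on $H$.
\end{thm}
{\em Proof}. If (\ref{attr}) holds, we can take $\epsilon(R)=P(\|V_-\|+\|V_+\|>R-1)$. Conversely, assume ultimate boundedness. Conditioning on $\FF_0$, we get for every bounded $\mathcal A\subset\XX$
\begin{equation}\label{ub}
\limsup_{t\to\infty}\sup_{\xi\in\mathcal A}P(\|S_t\xi\|>R)\le\epsilon(R).
\end{equation}
Together with (\ref{energy}), this shows that $\bigcup_{t\ge0}S_t\mathcal A$ is bounded. Call $(\xi_n,t_n)$ a test sequence if $\{\xi_n\}\subset\XX$ is bounded and $t_n\to\infty$. Let $J^*$ be the supremum of $\limsup_nJ(S_{t_n}\xi_n)$ over all test sequences.

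Step 1: the supremum is attained. For each $n$ take a late term $(\xi,t)$ of a nearly optimal test sequence, and put $s_n=t/2$, $\eta_n=S_{t/2}\xi$ and $V_n=S_{s_n}\eta_n$. By (\ref{ub}) we can arrange that
\[
s_n\ge n,\qquad J(V_n)>J^*-1/n,\qquad P(\|\eta_n\|>R)\le\epsilon(R)+1/n\quad(R=1,\dots,n).
\]
Then $(\eta_n,s_n)$ is a test sequence and $J(V_n)\to J^*$.

Step 2: convergence of $V_n$. Let $(\xi_n,t_n)$ be any test sequence and put $r_n=s_n\wedge t_n$. By (S.1),
\[
V_n\vee S_{t_n}\xi_n\le S_{r_n}\big(S_{s_n-r_n}\eta_n\vee S_{t_n-r_n}\xi_n\big).
\]
The right side comes from a test sequence, so $\limsup_nJ(V_n\vee S_{t_n}\xi_n)\le J^*$. Therefore
\begin{equation}\label{onesided}
E\int(\arctan S_{t_n}\xi_n-\arctan V_n)^+dm=J(V_n\vee S_{t_n}\xi_n)-J(V_n)\to0 .
\end{equation}
Apply this with $(\xi_n,t_n)=(\eta_{l_n},s_{l_n})$, where $l_n\to\infty$ is arbitrary. Since $J(V_{l_n})-J(V_n)\to0$, the sequence $\arctan V_n$ is Cauchy in $L^1(P\otimes m)$. Write its limit as $\arctan V_+$. By Fatou's lemma and the boundedness of $\{V_n\}$, we have $V_+\in\XX$. By (\ref{onesided}), for every test sequence,
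\begin{equation}\label{meas}
\zeta_n:=(S_{t_n}\xi_n-V_+)^+\to0\quad\text{in measure for }P\otimes m.
\end{equation}

Step 3: stationarity. A bounded sequence in $\XX$ which tends to $0$ in measure tends to $0$ in $L^{3/2}(m)$ in probability, so (S.2) applies to it. Hence $S_tV_n\to S_tV_+$ in measure, and (\ref{meas}) for $(\eta_n,s_n+t)$ gives $S_tV_+\le V_+$. Next, (\ref{meas}) for $(\eta_n,s_n-t)$ and (S.2) give $(V_n-S_tV_+)^+\to0$ in measure. So $V_+\le S_tV_+$, and $V_+$ is stationary by Lemma \ref{perf}.

Step 4: in (\ref{meas}), $\|\zeta_n\|\to0$ in probability. Otherwise, after passing to a subsequence, $P(\|\zeta_n\|^2>a)\ge a$ for some $a>0$ and all $n$. For fixed $0\le\zeta\in\XX$, dominated convergence gives
\[
\|\zeta\|^2+\|\zeta_n\|^2-\|\zeta\vee\zeta_n\|^2=\|\zeta\wedge\zeta_n\|^2\to0\quad\text{in probability}.
\]
Fix $N$. For each $l$ we can therefore choose $l\le n_1<\dots<n_N$ such that $Z_l=\max_i\zeta_{n_i}$ satisfies $\|Z_l\|^2\ge\sum_i\|\zeta_{n_i}\|^2-1$ outside an event of probability at most $a/4$. The number of $i$ with $\|\zeta_{n_i}\|^2>a$ has mean at least $aN$, so it is at least $aN/2$ with probability at least $a/2$. Thus
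\[
P(\|Z_l\|^2\ge a^2N/2-1)\ge a/4 .
\]
On the other hand, $Z_l\le(S_{r_l}\chi_l-V_+)^+$, where now $r_l=\min_it_{n_i}$ and $\chi_l=\max_iS_{t_{n_i}-r_l}\xi_{n_i}$. Since $(\chi_l,r_l)$ is a test sequence, (\ref{ub}) gives
\[
\limsup_lP(\|Z_l\|>2R)\le\epsilon(R)+P(\|V_+\|>R).
\]
The right side does not depend on $N$, and it is less than $a/4$ for large $R$. Taking $N$ large gives a contradiction.

The same argument for $-v$ gives $V_-$, and (\ref{attr}) follows because $\theta_t$ preserves $P$. Applying (\ref{attr}) to a stationary solution $V$ gives $V_-\le V\le V_+$. The laws of $V_\pm$ are invariant measures. If they coincide, then $J(V_-)=J(V_+)$, so $V_-=V_+$. If $V_-=V_+$, then by (\ref{attr}) every solution converges in law to $V_+$, so there is only one invariant measure. \eop

\section{An SPDE with an invariant measure but no stationary solution}

In Theorems \ref{main} and \ref{ell} the boundedness of the outer solutions cannot be omitted. Let $d=1$ and consider
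\begin{equation}\label{example}
dv=\big(\tfrac12v_{xx}+\tfrac38v\big)dt+\tfrac12v_x\,d\beta_1+g_2(v,v_x)\,d\beta_2,\qquad g_2(y,z)=\tfrac14\min\big\{1,\big|\sqrt{y^2+z^2}-1\big|\big\}.
\end{equation}
The coefficients are Lipschitz, and (B.2) holds with $\alpha=\frac5{16}<\frac12$. So all the hypotheses of \cite{zz1} hold except the monotone condition.

\begin{thm}\label{cex}
Eq.(\ref{example}) has an invariant probability measure and a solution with $|v|\le1$, but it has no stationary solution in any $H_q$.
\end{thm}
{\em Proof}. By It\^o's formula, $\cos(x+a+\frac12\beta_1(t))$ is a solution for every $a$. Taking $a$ uniform on $[0,2\pi]$ gives an invariant measure.

Suppose that $V$ is a stationary solution. Put $w(t,x)=v(t,V)(x-\frac12\beta_1(t))$ and $G=g_2(w,w_x)$. The It\^o--Wentzell formula for distributions \cite{krw} gives
\[
dw=Aw\,dt+G\,d\beta_2,\qquad A=\tfrac38(\partial_x^2+1).
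\]
Let $\mathcal S_0$ be the space of real Schwartz functions with Fourier transform supported in $[-\frac12,\frac12]$. On this interval the symbol of $A$ is at least $\frac9{32}$. So $\varphi\mapsto\varphi_t=e^{-tA}\varphi$ is a continuous bijection of $\mathcal S_0$, and each Schwartz seminorm of $\varphi_t$ is $O(e^{-t/4})$. We have
\[
(w(t),\varphi_t)=(V,\varphi)+\int_0^t(G(s),\varphi_s)d\beta_2(s).
\]
The modulus of the left side is at most $C\|V\circ\theta_t\|(1+|\beta_1(t)|)^{q/2}e^{-t/4}$, which tends to $0$ in probability. Since $0\le G\le\frac14$, the integral is an $L^2$-bounded martingale. Its limit $-(V,\varphi)$ is $\FF_0$-measurable, so the martingale vanishes. By separability, for a.e. $(s,\omega)$ the function $G(s)$ annihilates $\mathcal S_0$. This space contains an a.e. positive function, namely the square of any nonzero element with spectrum in $[-\frac14,\frac14]$. Hence $G=0$ a.e.

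Thus $w(t)=e^{tA}V$. For $t>0$ this function is smooth, it is analytic in $x$, and $w^2+w_x^2=1$. Differentiating gives $w_x(w+w_{xx})=0$, so $w(t)$ is either $\pm1$ or a translate of the cosine. The first case is impossible, because $|w|$ would exceed $1$ at later times. By stationarity, $V=\cos(\cdot+\Theta)$ with $Z=e^{i\Theta}$ measurable for $\FF_0$. By uniqueness of solutions,
\[
Z\circ\theta_t=Ze^{i\beta_1(t)/2}.
\]
Taking expectations gives $EZ=e^{-t/8}EZ$, so $EZ=0$. Also $Z=(Z\circ\theta_{-t})e^{-i\beta_1(-t)/2}$, where the first factor is independent of the increments of $B$ on $[-t,0]$. So the conditional expectation of $Z$ given these increments is $0$. Letting $t\to\infty$ gives $Z=0$, which contradicts $|Z|=1$. \eop

\end{document}
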